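\documentclass[a4paper]{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\op}{\mathfrak{o}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\nm}[1]{|#1|_{\infty}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
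\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{On sup-norm bounds for $GL(2)$ Eisenstein series\\ via Weyl differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Assing's hybrid sup-norm bound for Eisenstein newforms on $GL_2$ over a number field. The amplifier, the pre-trace formula and the zero-free regions are replaced by one Weyl differencing step and the pigeonhole principle. The argument also lowers the spectral exponents $\frac38$ and $\frac7{16}$ to $\frac13$, and it needs no relation between the conductors and the spectral parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

Once its constant term is set aside, an Eisenstein series can be bounded pointwise much like a cusp form. For $SL_2(\Z)$ and spectral parameter $T$, the amplification method of Iwaniec and Sarnak \cite{IS95} gives $T^{5/12+\epsilon}$ on compact sets. Young \cite{Yo18} reached the exponent $\frac38$ with a more efficient amplifier, and Huang and Xu \cite{HX17} extended this to square-free level. Assing \cite{As19} then treated newforms of any level and central character over any number field. His proof combines the matrix counting of \cite{BHMM20}, test functions and Whittaker estimates at the ramified places, zero-free regions of Vinogradov--Korobov type, and a contour argument that turns a spectral average into a single value.

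Over $\Q$ there is another route. The Eisenstein series is an Epstein zeta function, and van der Corput's method applies to it. In this way Blomer \cite{Bl20}, building on Titchmarsh \cite{Ti34}, obtained the exponent $\frac13$ on compact sets, and Nordentoft \cite{No21} proved the uniform bound $y^{1/2}T^{1/3+\epsilon}$. Kelmer, Kontorovich and Lutsko \cite{KKL24} transferred Blomer's bounds for Epstein zeta functions to $SL_2(\Z[i])$. For Dedekind zeta functions, differencing in many variables is due to Heath-Brown \cite{HB88}.

We take this second route, so the basic idea and the length of our shifts are those of Titchmarsh and Blomer. Two things have to be added. At a complex place the Hessian of the differenced phase degenerates, so the second derivative test of \cite{Ti34} does not carry over. Moreover, the estimate has to be uniform in the lattice, in the level and in each spectral parameter. Both points are settled by counting points of $\mathbb{P}^1(F)$, which are well spaced by the product formula.

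No lemma of \cite{As19} is used. We quote Tate's local and global theory, the description of local new vectors, the convexity bound, a classical estimate for the $K$-Bessel function, and two basic properties of the domain on which the theorem is stated.

\subsection{Set-up and basic definitions}

Fix a number field $F$ of degree $n_F$, with ring of integers $\mathcal{O}$, different $\dd$ and adele ring $\A=F_\infty\times\A_\fin$. Implied constants may depend on $F$ and on auxiliary exponents such as $\epsilon$ and $A$. For an archimedean place $\nu$ put $d_\nu=[F_\nu:\R]$ and $|\cdot|_\nu=|\cdot|^{d_\nu}$. Operations on tuples $R=(R_\nu)$ are componentwise, and $\nm{R}=\prod_\nu|R_\nu|^{d_\nu}$. At a prime $\p$ we have the local ring $\op_\p$, a uniformizer $\varpi_\p$ and $q_\p=\No(\p)$. In local arguments we drop the index $\p$ or $\nu$.

Let $\psi$ be the standard character of $F\backslash\A$. Locally we use Lebesgue measure on $\R$, twice Lebesgue measure on $\C$, and the measures with $\vol(\op)=1$ and $\vol(\op^\times)=1$. The self-dual measure on $\A$ is $\No(\dd)^{-1/2}$ times the product of the additive ones.

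Let $G=GL_2$, with Borel subgroup $B$, centre $Z$ and standard maximal compact subgroup $K=\prod K_\nu\prod K_\p$ of $G(\A)$. Put
\[
n(x)=\sm1x01,\quad a(y)=\sm y001,\quad \omega=\sm01{-1}0,\quad \kappa_j=\sm10{\varpi^j}1,\quad
H\left(\sm\alpha*0\beta k\right)=|\alpha/\beta|\quad(k\in K).
\]
The group $K_0(n)\subset K_\p$ consists of the matrices with lower left entry in $\p^n$. In $K_2(n)\subset K_0(n)$ the lower right entry is also $1$ modulo $\p^n$.

Let $\chi_1,\chi_2$ be unitary Hecke characters and $\chi=\chi_1\chi_2^{-1}$. As in \cite{As19} we assume that $\chi_\nu=|\cdot|_\nu^{2it_\nu}$ for all $\nu$, and that $\chi$ is trivial on the diagonal copy of $\R_+$ in $F_\infty^\times$. At $\p$ let $a_1,a_2$ be the conductor exponents of $\chi_1,\chi_2$, and let $n=a_1+a_2$. Put
\[
\n=\prod_\p\p^{n}=\n_0^2\n_2\quad(\n_2\text{ square-free}),\qquad N=\No(\n),
\]
and let $\mathfrak{l}$ be the conductor of $\chi$. For $s\in\C$ write
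\[
\mu_1=\chi_1|\cdot|^s,\qquad \mu_2=\chi_2|\cdot|^{-s},\qquad \mu=\mu_1\mu_2^{-1}.
\]

The new vector $v^\circ(s)$ is a product of local functions, each transforming on the left under $\sm\alpha*0\beta$ by $\mu_1(\alpha)\mu_2(\beta)|\alpha/\beta|^{1/2}$. At a place not dividing $\n$ it equals $\chi_1\circ\det$ on the maximal compact subgroup. At $\p\mid\n$ the right $K_2(n)$-invariant functions with this transformation law form a line, and they are supported on $B(F_\p)\kappa_{a_2}K_2(n)$ \cite[Proposition~2.1.2]{Sc02}. Following \cite{As19} we normalize by
\begin{equation}\label{eq:norm}
v^\circ_\p(s)(\kappa_{a_2})=C_\p:=q^{-a_1/2}\mu_1(\varpi)^{-a_2}.
\end{equation}
Exchanging $\chi_1$ and $\chi_2$ gives $\hat v^\circ$. The Eisenstein series $E(s,g)$ is the meromorphic continuation of $\sum_{\gamma\in B(F)\backslash G(F)}v^\circ(s)(\gamma g)$ from $\Re(s)>\frac12$.

For $\LL\mid\n_2$ choose a unitary Hecke character $\vartheta$ which on $\op_\p^\times$ equals $(\chi_1\chi_2)^{-1}$ if $\p\mid\LL$ and is trivial otherwise. It exists because $\hat{\mathcal{O}}^\times$ embeds in the idele class group. The pair $(\vartheta\chi_1,\vartheta\chi_2)$ has the same $\chi$ and $\n$ as before. We call its new vector $v^\circ_\LL$ and its Eisenstein series $E^\LL$.

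Finally we describe the domain of \cite[Section~2.2]{As24}. With $n_1=\lceil n/2\rceil$ put
\[
\mathcal{J}_\n=\prod_{\p\mid\n,\ n\text{ even}}K_\p\,a(\varpi^{n_1})\prod_{\p\mid\n_2}K_0(1)\,\omega\,a(\varpi^{n_1})\subset G(\A_\fin).
\]
Let $K^*$ be the group whose component at $\p\mid\n_2$ is generated by $K_0(1)$ and $\sm01\varpi0$, and whose other components are those of $Z(\A)K$. Let $\theta$ run through fixed finite ideles representing the class group. About the set $\mathcal{F}_{\n_2}$ of matrices $n(x)a(y)\in B(F_\infty)$ we need only the following two facts \cite[Section~5 and Lemma~6]{BHMM20}:
\begin{equation}\label{eq:domain}
G(\A)=\bigcup_\theta G(F)\,a(\theta)\,\mathcal{F}_{\n_2}K^*,\qquad\text{and}\qquad \nm{y}\gg\No(\n_2)^{-1}\ \text{ on }\mathcal{F}_{\n_2}.
\end{equation}

\subsection{Statement of results}

Let $\Lambda(s,\chi)$ be the product of the local $L$-factors over all places. Let $\varepsilon_\p$ denote the local constant for an unramified additive character $\psi'$. Define
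\begin{align}
c(s)&=\No(\dd)^{-\frac12}c_r(s)\frac{\Lambda(2s,\chi)}{\Lambda(2s+1,\chi)},\nonumber\\
c_r(s)&=\prod_{\p\mid\n}\chi_{1,\p}(-1)\,
\frac{\varepsilon_\p(\frac12+s,\chi_1)\,\varepsilon_\p(\frac12+s,\chi_2^{-1})}{\varepsilon_\p(2s,\chi)}\cdot
\frac{L_\p(1+2s,\chi)}{L_\p(1-2s,\chi^{-1})}.\label{eq:cr}
\end{align}
As $\varepsilon_\p(\frac12+s,\lambda)=q^{-sa(\lambda)}\varepsilon_\p(\frac12,\lambda)$, where $a(\lambda)$ is the conductor exponent, these are the constants of \cite{As19}.

\begin{theorem}\label{th:main}
Let $T_0\geq1$, and put $\tau_\nu=t_\nu+T_0$ and $T_\nu=1+|\tau_\nu|$.
\begin{enumerate}
\item[(i)] For every $g\in G(\A)$ there are $\LL\mid\n_2$, $\theta$ and $g'\in\mathcal{J}_\n\times\mathcal{F}_{\n_2}$ with
\[
|E(iT_0,g)|=|E^\LL(iT_0,a(\theta)g')|.
\]
\item[(ii)] For every $g=a(\theta)g'$ with $g'\in\mathcal{J}_\n\times\mathcal{F}_{\n_2}$ we have
\[
E(iT_0,g)=v^\circ(iT_0)(g)+c(iT_0)\,\hat v^\circ(-iT_0)(g)+O_{F,\epsilon}\left(N^\epsilon\nm{T}^{\frac13+\epsilon}\right).
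\]
\end{enumerate}
\end{theorem}

\begin{rem}\leavevmode
\begin{itemize}
\item The main theorem of \cite{As19} is this statement with the larger error term
\[
(N\nm{T})^\epsilon\left(\No(\n_0\mathfrak{m}_1)^{\frac12}\No(\n_2)^{\frac14}\left(\nm{T}^{\frac38}+|T|_\R^{\frac3{16}}|T|_\C^{\frac7{16}}\right)+\No(\n_0)\right),
\]
under the hypotheses $\log N\ll\log\nm{T}$ and $\log\No(\mathfrak{l})\ll(\log\nm{T})^{1-\delta}$. Here $\mathfrak{m}_1$ is a divisor of $\n$, and $|T|_\R$, $|T|_\C$ are the parts of $\nm{T}$ from the real and complex places. Theorem~\ref{th:main} therefore contains it.
\item In \cite{As19} the vector at $\p\mid\n$ is written with a further factor $\chi_1\chi_2(\det g)$, which moves the congruence condition in $K_2(n)$ to the upper left entry. To keep left $B(F)$-invariance, such a factor must be attached at every place. It then multiplies $E$ and both main terms by the same number of modulus one. It has no effect on the statement, and we omit it.
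\item The normalization \eqref{eq:norm} gives $v^\circ$ the norm $N^{-1/2+o(1)}$ in $L^2(K)$. For the unit vector our error term is thus $N^{1/2+\epsilon}\nm{T}^{1/3+\epsilon}$. We do not claim that this dependence on $N$ is optimal.
\item For $SL_2(\Z)$ the theorem gives $y^{1/2}+T^{1/3+\epsilon}$ on the standard fundamental domain, which sharpens the bound of \cite{No21}.
\end{itemize}
\end{rem}

The proof has two ranges. Above height $\nm{T}^{1/3}$ the Whittaker expansion suffices (Section~\ref{sec:whittaker}). Below this height we write $E$ in terms of sums over a lattice in $F_\infty^2$ (Section~\ref{sec:bulk}). These sums are estimated in Section~\ref{sec:sums}, which is the core of the paper. The level only determines a set of $N$ cosets of the lattice, each with weight at most $1/N$, so it plays no part there.

From now on $s=iT_0$ unless stated otherwise, and $s$ is dropped from the notation. In particular $\mu_\nu=|\cdot|_\nu^{2i\tau_\nu}$.

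\section{The reduction step}\label{sec:reduction}

We work with Godement's sections, see \cite[\S19]{Ja72}. For a local or adelic Schwartz function $\Phi$ of a row vector $u=(u_1,u_2)$ put
\[
f_\Phi(g)=\mu_1(\det g)|\det g|^{\frac12}\int\Phi((0,t)g)\,\mu(t)|t|\,d^\times t.
\]
This function transforms on the left like $v^\circ$. If $\Phi_\nu$ is radial, then $f_{\Phi_\nu}=f_{\Phi_\nu}(1)v^\circ_\nu$. For a quasi-character $\lambda$ of $F_\p^\times$ let $\phi_\lambda=\mathbf{1}_\op$ if $\lambda$ is unramified, and $\phi_\lambda=\lambda^{-1}\mathbf{1}_{\op^\times}$ otherwise. This function is periodic modulo $\p^{a(\lambda)}$. Put
\[
\Phi_\p(u)=C_\p\,\phi_{\mu_1}(\varpi^{-a_2}u_1)\,\phi_{\mu_2^{-1}}(u_2).
\]
For $\p\nmid\n$ this is $\mathbf{1}_{\op^2}$, and $f_{\Phi_\p}=L_\p(1,\mu)v^\circ_\p$.

\begin{lemma}\label{lm:godement}
For $\p\mid\n$ and all $s$ we have $f_{\Phi_\p}=v^\circ_\p$.
\end{lemma}
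\begin{proof}
The function $\Phi$ is supported on $\p^{a_2}\oplus\op$ and periodic modulo $\p^n\oplus\p^{a_2}$. A matrix $k=\sm\alpha**\delta\in K_0(n)$ preserves the first lattice, and acts on it like $\diag(\alpha,\delta)$ modulo the second. Hence $\Phi(uk)=\mu_1^{-1}(\alpha)\mu_2(\delta)\Phi(u)$, and so $f_\Phi(gk)=\mu_1\mu_2(\delta)f_\Phi(g)$. Thus $f_\Phi$ is $K_2(n)$-invariant. At $g=\kappa_{a_2}$ the integrand is $C_\p\mathbf{1}_{\op^\times}(t)$, which gives \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Let $\eta_\LL$ have component $\eta=\sm01{\varpi^n}0$ at $\p\mid\LL$ and $1$ elsewhere. At $\p\mid\LL$ the twist by $\vartheta$ replaces $(\mu_1,\mu_2)$ by $(\mu_2^{-1},\mu_1^{-1})$ on the units. So the Schwartz function belonging to $v^\circ_\LL$ is
\[
\Phi'(u)=C'\phi_{\mu_2^{-1}}(\varpi^{-a_1}u_1)\phi_{\mu_1}(u_2)=\frac{C'}{C_\p}\Phi(\varpi^{-a_1}u\eta),\qquad|C'|=q^{-a_2/2}.
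\]
Since $|C'/C_\p|=|\det(\varpi^{-a_1}\eta)|^{1/2}$, we find that $v^\circ(g\eta_\LL)$ equals $\vartheta^{-1}(\det g)v^\circ_\LL(g)$ times a constant of modulus one. The same identity holds for all $s$ with a constant holomorphic in $s$, so $|E(g\eta_\LL)|=|E^\LL(g)|$.

Let $h$ have component $\omega a(\varpi^{n_1})$ at $\p\mid\n$ and $1$ elsewhere. Applying \eqref{eq:domain} to $gh^{-1}$ gives $g\in G(F)a(\theta)\mathcal{F}_{\n_2}k^*h$ with $k^*\in K^*$. For odd $n$ we have
\[
\sm01\varpi0\omega a(\varpi^{n_1})=-\varpi^{1-n_1}\,\omega a(\varpi^{n_1})\,\eta.
\]
Hence $k^*h\in Z(\A)\mathcal{J}_\n\eta_\LL k$ for some $\LL\mid\n_2$ and some $k\in K$ that is trivial at the primes dividing $\n$. The function $|E|$ is invariant under $Z(\A)G(F)$ on the left and under $k$ on the right, and the claim follows.
\end{proof}

For the estimates we move the period lattice of $\Phi_\p$ to $\op^2$. Let $b\in G(\A_\fin)$ have components $\diag(\varpi^n,\varpi^{a_2})$, and put
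\[
\Psi_\p(u)=q^{-n}\phi_{\mu_1}(\varpi^{a_1}u_1)\,\phi_{\mu_2^{-1}}(\varpi^{a_2}u_2).
\]
Then $f_{\Phi_\p}(gb)=\mu_1(\varpi)^nf_{\Psi_\p}(g)$. All we will use about $\Psi_\p$ is the following:
\begin{equation}\label{eq:Psi}
\Psi_\p\text{ is $\op^2$-periodic, supported on }\p^{-a_1}\oplus\p^{-a_2},\text{ and bounded by }q^{-n}.
\end{equation}
Choose any radial Schwartz functions $\Psi_\nu$, and let $\Psi=\prod\Psi_\nu\prod\Psi_\p$. For $\Re(s)>\frac12$ we obtain
\begin{equation}\label{eq:global}
f_\Psi(g)=\prod_{\p\mid\n}\mu_1(\varpi_\p)^{-n}\cdot L^{(\n)}(1,\mu)\prod_\nu f_{\Psi_\nu}(1)\cdot v^\circ(gb),
\end{equation}
where $L^{(\n)}$ is the Euler product over $\p\nmid\n$. At $s=iT_0$ the first factor has modulus one. The second is handled by de la Vall\'ee Poussin's argument.

\begin{lemma}\label{lm:Lvalue}
We have $|L^{(\n)}(1,\mu)|\gg(N\nm{T})^{-\epsilon}$.
\end{lemma}
\begin{proof}
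The characters $\mu$ and $\mu^2$ have analytic conductor $O(Q)$, where $Q=N\nm{T}$. Their $L$-functions have no pole in $|z-1|<2$, because $T_0\geq1$. By the convexity bound \cite{Ra59} they are $O(Q^\epsilon)$ for $|z-1|\leq\frac32$ and $\Re(z)\geq1-\epsilon$. Removing Euler factors and applying Cauchy's estimate, we see that $L^{(\n)}(z,\mu)$, its derivative and $L^{(\n)}(z,\mu^2)$ are $O(Q^\epsilon)$ for $1\leq z\leq2$. For $0<\delta\leq 1$ the inequality
\[
\zeta_F(1+\delta)^3\,|L^{(\n)}(1+\delta,\mu)|^4\,|L^{(\n)}(1+\delta,\mu^2)|\geq1
\]
now gives $|L^{(\n)}(1,\mu)|\geq c_1\delta^{3/4}Q^{-\epsilon}-c_2\delta Q^\epsilon$. Take $\delta$ to be a small multiple of $Q^{-8\epsilon}$.
\end{proof}

\section{Bounds via Whittaker expansions}\label{sec:whittaker}

The Whittaker expansion reads
\begin{equation}\label{eq:whittaker}
E(g)=v^\circ(g)+\sum_{\xi\in F}\int_\A v^\circ(\omega n(x)g)\,\psi(-\xi x)\,dx,
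\end{equation}
with the integrals continued analytically from $\Re(s)>\frac12$. The constant term $E_B(g)$ is the sum of $v^\circ(g)$ and the term $\xi=0$.

\subsection{The constant term}

\begin{lemma}\label{lm:constant}
We have $E_B=v^\circ(s)+c(s)\hat v^\circ(-s)$.
\end{lemma}
\begin{proof}
The term $\xi=0$ is $\No(\dd)^{-1/2}$ times a product of local integrals. By uniqueness of the new vector, each is a multiple of the local component of $\hat v^\circ(-s)$. At a place not dividing $\n$ the multiple is the classical quotient of local factors $L(2s,\chi)/L(2s+1,\chi)$. This is \cite[Proposition~4.6.7]{Bu97} at a prime, and a beta integral at $\nu$.

Let $\p\mid\n$ and $0<\Re(s)<\frac12$. Put $\hat\Phi(w)=\int\Phi(u)\psi'(u_1w_2-u_2w_1)\,du$. If $\det g=1$, then Lemma~\ref{lm:godement} and Tate's local functional equation give
\begin{align*}
\int v^\circ(\omega n(x)g)\,dx&=\mu(-1)\int\left(\int\Phi((t,x)g)\,dx\right)\mu(t)\,d^\times t\\
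&=\frac{\mu(-1)L_\p(0,\mu)}{\varepsilon_\p(0,\mu)L_\p(1,\mu^{-1})}\int\hat\Phi((0,t)g)\,\mu^{-1}(t)|t|\,d^\times t.
\end{align*}
For $g=\kappa_{a_1}$ we have
\[
\hat\Phi((0,t)g)=C_\p q^{-a_2}\,\hat\phi_{\mu_1}(\varpi^{a_2}t)\,\hat\phi_{\mu_2^{-1}}(-\varpi^{a_1}t).
\]
The Gau\ss\ sum $\hat\phi_\lambda(y)$ equals $q^{-a(\lambda)/2}\varepsilon_\p(\frac12,\lambda)\lambda(y)$ if $\ord(y)=-a(\lambda)$. For ramified $\lambda$ it vanishes otherwise. So only $\ord(t)=-n$ contributes, and the last integral equals
\[
\mu_2(-1)\,\varepsilon_\p(\tfrac12,\mu_1)\,\varepsilon_\p(\tfrac12,\mu_2^{-1})\cdot q^{-a_2/2}\mu_2(\varpi)^{-a_1}.
\]
The part after the dot is $\hat v^\circ_\p(-s)(\kappa_{a_1})$. Hence the multiple at $\p$ is $L_\p(2s,\chi)/L_\p(2s+1,\chi)$ times the $\p$-factor of \eqref{eq:cr}.
\end{proof}

For a divisor $\jj=\prod\p^j$ of $\n$ put $H_\jj(g)=H\big(g\prod_\p a(\varpi^{-j})\big)$. Note that $H(gb^{-1})=H_\jj(g)$ when $\jj$ is the conductor of $\chi_1$.

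\begin{lemma}\label{lm:size}
For all $g\in G(\A)$ and $\jj\mid\n$ we have $|E_B(g)|\leq2H_\jj(g)^{1/2}$.
\end{lemma}
\begin{proof}
Since $s$ is imaginary, $|c_r(s)|=\No(\mathfrak{l})^{-1/2}$. The functional equation gives $|\Lambda(2s,\chi)|=\No(\dd\mathfrak{l})^{1/2}|\Lambda(2s+1,\chi)|$, so $|c(s)|=1$. By symmetry it remains to show $|v^\circ|^2\leq H_\jj$. We do this locally, and there is equality away from $\n$. At $\p\mid\n$ both sides transform alike under $B(F_\p)$ and are right $K_0(n)$-invariant. So it is enough to compare them at $\kappa_{a_2}$, where they equal $q^{-a_1}$ and $q^{\min(j,2a_2-j)}$. As $0\leq j\leq a_1+a_2$, the inequality holds.
\end{proof}

\subsection{The non-constant terms}

All upper bounds for numbers of points in this paper come from the following box principle. We give $\mathbb{P}^1(F_\nu)$ the chordal metric $|\det(u,u')|/(\|u\|\|u'\|)$, which makes it a circle or a sphere.

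\begin{lemma}\label{lm:box}
Let $\mathcal{S}$ be a subset of $\prod_\nu F_\nu$ or of $\prod_\nu\mathbb{P}^1(F_\nu)$. Suppose that any two distinct points of $\mathcal{S}$ satisfy $\prod_\nu\mathrm{dist}_\nu^{d_\nu}\geq m$. Then a product of balls of radii $R_\nu$ contains $O(1+\nm{R}/m)$ points of $\mathcal{S}$.
\end{lemma}
\begin{proof}
Let $k$ be the least positive integer with $k^{n_F}>\nm{R}/m$. Cover the $\nu$-th ball by $O(k^{d_\nu})$ sets of diameter at most $R_\nu/k$. A product of such sets contains at most one point of $\mathcal{S}$.
\end{proof}

We also need a standard bound for the Bessel function. For $\tau\in\R$, $R=1+|\tau|$, $x>0$ and fixed $\alpha,A>0$,
\begin{equation}\label{eq:bessel}
e^{\frac\pi2|\tau|}K_{i\tau}(x)\ll\left(\frac Rx\right)^\alpha\left(1+\frac xR\right)^{-A}R^{-\frac14}\left(R^{\frac13}+\big|x-|\tau|\big|\right)^{-\frac14}.
\end{equation}
For large $|\tau|$ this is a weak form of Balogh's uniform asymptotics \cite{Ba67}; see also \cite{BST13}. For bounded $\tau$ it follows from $|K_{i\tau}|\leq K_0$. The next result is the analogue of \cite[Lemma~3.1]{Yo18}, and is likewise proved by estimating each term trivially.

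\begin{prop}\label{pr:cusp}
If $H(g)\geq1$, then
\[
E(gb)-E_B(gb)\ll(N\nm{T})^\epsilon\left(\nm{T}^{\frac16}+\nm{T}^{\frac12}H(g)^{-\frac12}\right).
\]
\end{prop}
\begin{proof}
The centre and the matrices $n(x)$ change the terms of \eqref{eq:whittaker} only by phases. So let $g=a(y)k$, with $k\in K$ and $|y|=H(g)$. Take $\Psi_\nu(u)=e^{-\pi d_\nu\|u\|^2}$. By \eqref{eq:global}, Lemma~\ref{lm:Lvalue} and a change of variables, the term $\xi\neq0$ of $E(gb)$ is
\[
\ll(N\nm{T})^\epsilon|y|^{\frac12}\prod_\p|I_\p(\xi y_\p)|\prod_\nu\left|\frac{I_\nu(\xi y_\nu)}{f_{\Psi_\nu}(1)}\right|,\qquad
I(z)=\iint\Psi((t,x)k)\,\psi\left(-\frac{zx}t\right)dx\,\mu(t)\,d^\times t.
\]

By \eqref{eq:Psi}, the function $\Psi_\p(\,\cdot\,k)$ is $\op^2$-periodic and supported on a lattice of volume $q^n$ containing $\op^2$. This lattice projects onto some $\p^{-e}$ in the first coordinate, with $0\leq e\leq n$, and the fibres have volume $q^{n-e}$. Hence the $x$-integral is at most $q^{-e}$, and it vanishes unless $-e\leq\ord(t)\leq\ord(z\dd)$. Put $\mathfrak{e}=\prod\p^e$. It follows that $\prod_\p I_\p$ vanishes unless the ideal $\xi y_\fin\dd\mathfrak{e}$ is integral. In that case it is at most $\No(\mathfrak{e})^{-1}$ times the number of divisors of this ideal. The norm of the ideal is $\nm{z}/m$, where
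\[
z=\xi y_\infty,\qquad m=|y|/\No(\dd\mathfrak{e})\gg N^{-1}.
\]
So the relevant $z$ lie in an additive group $\mathcal{S}\subset F_\infty$ whose non-zero elements satisfy $\nm{z}\geq m$, and $\prod_\p I_\p\ll\No(\mathfrak{e})^{-1}(\nm{z}/m)^\alpha$ for any fixed $\alpha>0$.

At $\nu$ the integrals are Gaussian, and
\[
|I_\nu(z)/f_{\Psi_\nu}(1)|\ll\big|K_{id\tau}(2\pi d|z|)/\Gamma(\tfrac d2+id\tau)\big|.
\]
By \eqref{eq:bessel} and Stirling's formula this is $\ll(T_\nu/|z|)^{d\alpha}\mathcal{K}_\nu(z)$, where
\[
\mathcal{K}_\nu(z)=T_\nu^{-\frac{d-1}2-\frac14}\left(T_\nu^{\frac13}+\big|2\pi|z|-|\tau|\big|\right)^{-\frac14}(1+|z|/T_\nu)^{-A}.
\]
Tile $F_\nu$ by cubes of side $T_\nu^{5/6}$. For $j\geq0$, there are $O((T_\nu^{1/6}+j)^{d-1})$ cubes whose distance from the set $2\pi|z|=|\tau|$ is between $j$ and $j+1$ side lengths. Therefore the suprema of $\mathcal{K}_\nu$ over the cubes add up to
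\[
\ll T_\nu^{-\frac{d-1}3-\frac14}\Big(T_\nu^{-\frac1{12}}+\sum_{j\geq1}(jT_\nu^{\frac56})^{-\frac14}(1+jT_\nu^{-\frac16})^{1-A}\Big)\ll T_\nu^{-\frac d3}.
\]
By Lemma~\ref{lm:box}, a product of cubes contains $O(1+\nm{T}^{5/6}/m)$ points of $\mathcal{S}$. Up to the factor $(N\nm{T})^\epsilon$, the sum over $\xi\neq0$ is thus
\[
\ll\frac{|y|^{\frac12}}{\No(\mathfrak{e})}\left(\frac{\nm{T}}m\right)^\alpha\left(\nm{T}^{-\frac13}+\frac{\nm{T}^{\frac12}}m\right)
\ll\left(\frac{\nm{T}}m\right)^\alpha\left(m^{\frac12}\nm{T}^{-\frac13}+\nm{T}^{\frac12}|y|^{-\frac12}\right).
\]
Take $\alpha=\epsilon$ if $m\leq\nm{T}$, and $\alpha=\frac12$ otherwise.
\end{proof}

\section{On oscillating lattice sums}\label{sec:sums}

We view $V=F_\infty^2$ as a Euclidean space. The box $\B(R)=\{u\in V:\|u_\nu\|\leq R_\nu\text{ for all }\nu\}$ has volume $\asymp\nm{R}^2$.

\subsection{Lines and lattice points}

To $g\in G(\A)$ we attach the lattice
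\[
\M_g=\{\xi g_\infty:\xi\in F^2,\ \xi g_\fin\in\hat{\mathcal{O}}^2\}\subset V.
\]
Its covolume is a constant times $|\det g|$. Each line $\ell=F\xi\in\mathbb{P}^1(F)$ has the height
\[
m(\ell)=\prod_\nu\|\xi g_\nu\|^{d_\nu}\prod_\p\|\xi g_\p\|_\p,
\]
where $\|\cdot\|_\p$ is the maximum norm. We regard $\ell$ as a point of $\prod_\nu\mathbb{P}^1(F_\nu)$ by means of $\xi g_\infty$. The product formula for $\det(\xi,\xi')$ gives the familiar spacing of Farey points:
\begin{equation}\label{eq:farey}
m(\ell)m(\ell')\prod_\nu\mathrm{dist}_\nu(\ell,\ell')^{d_\nu}\geq|\det g|\qquad(\ell\neq\ell').
\end{equation}
For $\gamma\in G(F)$ with lower row in $\ell$ we have $H(\gamma g)=|\det g|/m(\ell)^2$. In particular
\begin{equation}\label{eq:twocusps}
H(g)H(\gamma g)\leq1\qquad(\gamma\in G(F),\ \gamma\notin B(F)).
\end{equation}

\begin{lemma}\label{lm:count}
Let $g\in G(\A)$.
\begin{enumerate}
\item[(a)] A product of balls of radii $\rho_\nu$ contains $O(1+M^2\nm{\rho}/|\det g|)$ lines with $m(\ell)\leq M$. In particular $m_0=\min_\ell m(\ell)$ exists.
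\item[(b)] The number of non-zero points of $\M_g\cap\B(R)$ on $\ell$ is $O(\nm{R}/m(\ell))$, and it is zero if $\nm{R}<m(\ell)$. With the origin included, the number is $\gg\nm{R}/m(\ell)$.
\item[(c)] The number of non-zero points of $\M_g\cap\B(R)$ is $O(\nm{R}/m_0+\nm{R}^2/|\det g|)$, and it is zero if $\nm{R}<m_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:farey} and Lemma~\ref{lm:box}. The points of $\M_g$ on $\ell=F\xi$ are the $\alpha\xi g_\infty$, with $\alpha$ in a fractional ideal of norm $\prod_\p\|\xi g_\p\|_\p$. A non-zero element of an ideal has at least the norm of the ideal, so Lemma~\ref{lm:box} gives the upper bounds in (b). The lower bound is the Minkowski--Blichfeldt theorem for this ideal. For (c), sum (b) over dyadic ranges of $m(\ell)$ between $m_0$ and $\nm{R}$, using (a) with $\rho_\nu=1$.
\end{proof}

We put $Y(g)=\max_{\gamma\in G(F)}H(\gamma g)=|\det g|/m_0^2$. This is invariant under $Z(\A)$.

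Define $J\colon V\to V$ by $(Jw)_\nu=d_\nu(\overline{w_{2,\nu}},-\overline{w_{1,\nu}})$, so that $u\cdot Jw=\mathrm{Tr}\det(u,w)$. Let $\partial$ be a finite idele generating $\dd$. Since $\dd^{-1}$ is dual to $\mathcal{O}$ under the trace,
\begin{equation}\label{eq:dual}
\text{the dual lattice of $\M_g$ is }J\M_{g^*},\qquad g^*=\partial\,(\det g)^{-1}g.
\end{equation}
Note that $g^*$ is a scalar multiple of $g$. So $Y(g^*)=Y(g)$, and each line has the same position for $g$ and $g^*$. If $|\det g|\asymp1$, then it also has the same height up to a bounded factor.

\subsection{Weyl differencing}

The Hessian of $\log\|x\|$ is $\|x\|^{-2}\sigma_x$, where $\sigma_x$ is the reflection in the hyperplane orthogonal to $x$. The following lemma takes the place of a second derivative test.

\begin{lemma}\label{lm:reflection}
Let $d\in\{1,2\}$, $p,p'\in\R^{2d}$ and $r=1+\|p\|$. Let $\delta$ be the sine of the angle between $p$ and $p'$, with $\delta=1$ if one of them is zero. The set
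\[
\left\{x\in\R^{2d}:\tfrac12\leq\|x\|\leq5,\ \big\|\|x\|^{-2}\sigma_xp-p'\big\|\leq1\right\}
\]
is empty unless $1+\|p'\|\asymp r$, and its volume is $O(r^{-2d}(r^{-1}+\delta)^{-d})$.
\end{lemma}
\begin{proof}
The first claim is clear, and for the second we may assume that $r$ is large. Write $\hat x=x/\|x\|$. Comparing lengths confines $\|x\|$ to an interval of length $O(1/r)$. Comparing directions gives $\sigma_x\hat p=\hat p'+O(1/r)$. Write $\pm\hat x=\hat p\cos\alpha+\zeta\sin\alpha$, with $0\leq\alpha\leq\frac\pi2$ and $\zeta$ in the unit sphere $S^{2d-2}$ orthogonal to $p$. Then
\[
\sigma_x\hat p=-\hat p\cos2\alpha-\zeta\sin2\alpha.
\]
This vector makes the angle $\pi-2\alpha$ with $\hat p$, so $\alpha$ is confined to an interval of length $O(1/r)$. Also, $\zeta\sin2\alpha$ is within $O(1/r)$ of a fixed vector of length $\delta$. This confines $\zeta$ to a cap of radius $O((1+r\delta)^{-1})$. The volume is therefore $O(r^{-2}(1+r\delta)^{2-2d})$, which gives the claim for both values of $d$.
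\end{proof}

\begin{prop}\label{pr:weyl}
Suppose that $|\det g|\asymp1$ and $Y(g)\leq\nm{T}^{1/3}\leq\nm{X}$, where $X$ is a tuple of positive numbers. Let $W$ be a smooth function on $V$, supported where $1\leq\|u_\nu\|\leq4$ for all $\nu$, whose derivatives of each order are $O(1)$. Then, uniformly in $u_0\in V$ and in the real linear form $\beta$,
\[
S:=\sum_{u\in u_0+\M_g}W(u/X)\,e(\beta(u))\prod_\nu\|u_\nu\|^{\pm2id_\nu\tau_\nu}\ll\nm{X}\nm{T}^{\frac13+\epsilon}\left(1+\nm{X}\nm{T}^{-\frac12}\right).
\]
\end{prop}
\begin{proof}
By conjugation we may take the sign $+$. Put
\[
Y=Y(g),\qquad U=T^{\frac13},\qquad D=X/U,\qquad \Xi=1+\nm{X}\nm{T}^{-\frac12}=1+\nm{D}\nm{U}^{-\frac12}.
\]
The hypotheses say that $Y\leq\nm{U}$ and $\nm{D}\geq1$. Also $m_0\asymp Y^{-1/2}$.

\emph{Step 1: differencing.} Fix a smooth function $\varrho$ supported in $\B(\frac12)$ with integral $1$. Let $S(x)$ be the sum $S$ with the extra weight $\varrho((u-x)/D)$. Then
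\begin{equation}\label{eq:localize}
S=\nm{D}^{-2}\int_VS(x)\,dx,
\end{equation}
and $S(x)$ is supported on $\mathcal{A}=\{x:\frac12X_\nu\leq\|x_\nu\|\leq5X_\nu\}$. The phase $\sum_\nu\frac{d_\nu\tau_\nu}\pi\log\|u_\nu\|$ has at $x$ the Hessian $Q$ with blocks $Q_\nu=\frac{d_\nu\tau_\nu}\pi\|x_\nu\|^{-2}\sigma_{x_\nu}$. In the variable $(u-x)/D$, its derivatives of order $j\geq3$ are $O(\sum_\nu T_\nu U_\nu^{-j})=O(1)$. So the Taylor remainder can be absorbed in the weight:
\[
S(x)=\sum_{u\in u_0-x+\M_g}W_x(u/D)\,e\left(\tfrac12u\cdot Qu+\beta_x(u)\right).
\]
Here $\beta_x$ is linear, and $W_x$ is supported in $\B(\frac12)$ with derivatives bounded uniformly in $x$. Expand $|S(x)|^2$, and call the two variables $u+h$ and $u$. The phase is now linear in $u$. Poisson summation in $u$ and \eqref{eq:dual} give
\[
|S(x)|^2\ll\nm{D}^2\sum_{h\in\M_g\cap\B(D)}\ \sum_{w\in\M_{g^*}}\prod_\nu\big(1+D_\nu\|(Qh-Jw)_\nu\|\big)^{-A}.
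\]
The points $(h/D,D(Qh-Jw))$ form a lattice in $V\times V$. By taking differences, a cube of diameter $1$ contains no more points of this lattice than the unit ball about the origin. Summing over such cubes yields
\begin{equation}\label{eq:square}
|S(x)|^2\ll\nm{D}^2\,\mathcal{R}(x),
\end{equation}
where $\mathcal{R}(x)$ is the number of $(h,w)\in\M_g\times\M_{g^*}$ with $h\in\B(D)$ and $Qh-Jw\in\B(1/D)$.

\emph{Step 2: counting on average.} We claim that
\begin{equation}\label{eq:average}
\nm{X}^{-2}\int_{\mathcal{A}}\mathcal{R}(x)\,dx\ll\nm{T}^\epsilon\left(\Xi^2+\frac{\sqrt Y}{\nm{D}}\right).
\end{equation}
Fix $(h,w)$ with $h\in\B(D)$. At each place we rescale $x_\nu$ by $X_\nu$ and apply Lemma~\ref{lm:reflection} with
\[
p=\frac{d_\nu\tau_\nu}\pi\frac{D_\nu}{X_\nu^2}h_\nu,\qquad p'=D_\nu(Jw)_\nu.
\]
Then $r_\nu\asymp1+U_\nu\|h_\nu\|/D_\nu\ll U_\nu$. This also holds for $|\tau_\nu|\leq1$, when all three quantities are $\asymp1$. The pair contributes nothing unless $1+D_\nu\|w_\nu\|\asymp r_\nu$ for all $\nu$, and its contribution is
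\begin{equation}\label{eq:weight}
\ll\nm{r}^{-2}\prod_\nu(U_\nu^{-1}+\delta_\nu)^{-d_\nu}.
\end{equation}

If $h=0$ or $w=0$, then all $r_\nu\ll1$, and the other vector lies in $\B(O(1/D))$ or $\B(O(D/U))$ respectively. By Lemma~\ref{lm:count}(c) these pairs contribute
\[
\ll1+\frac{\sqrt Y}{\nm{D}}+\frac1{\nm{D}^2}+\frac{\sqrt Y\nm{D}}{\nm{U}}+\frac{\nm{D}^2}{\nm{U}^2}\ll\Xi^2+\frac{\sqrt Y}{\nm{D}}.
\]

Now let $h$ and $w$ be non-zero, on lines $\ell$ and $\ell'$. The sine $\delta_\nu$ is at least the chordal distance between the $F_\nu$-lines through $h_\nu$ and $(Jw)_\nu$. This distance is
\[
\delta_\nu(\ell,\ell')=\frac{|h_{1,\nu}\overline{w_{1,\nu}}+h_{2,\nu}\overline{w_{2,\nu}}|}{\|h_\nu\|\|w_\nu\|}.
\]
It is symmetric in $\ell$ and $\ell'$, it equals $1$ if $\ell=\ell'$, and it is the distance from $\ell'$ to a point of $\mathbb{P}^1(F_\nu)$ that depends only on $\ell$. Restrict each $r_\nu$ to a dyadic range; there are $O(\nm{T}^\epsilon)$ choices. Then $h\in\B(O(rD/U))$ and $w\in\B(O(r/D))$. By Lemma~\ref{lm:count}(b), the lines $\ell,\ell'$ carry $O(\nm{r}^2/(\nm{U}m(\ell)m(\ell')))$ such pairs, and none unless $m(\ell)\ll\nm{D}$ and $m(\ell')\ll\nm{U}/\nm{D}$. In view of \eqref{eq:weight} it remains to bound
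\[
\frac1{\nm{U}}\sum_{\ell,\ell'}\frac{k(\ell,\ell')}{m(\ell)m(\ell')},\qquad k(\ell,\ell')=\prod_\nu\big(U_\nu^{-1}+\delta_\nu(\ell,\ell')\big)^{-d_\nu},
\]
where the sum is over lines with
\begin{equation}\label{eq:range}
m(\ell)m(\ell')\ll\nm{U}\qquad\text{and}\qquad m(\ell),\,m(\ell')\ll\nm{D}+\nm{U}/\nm{D}.
\end{equation}

For $\ell=\ell'$ we have $k\leq1$. By Lemma~\ref{lm:count}(a) these terms contribute $\ll(Y+\log(2\nm{U}))/\nm{U}\ll1$.

For $\ell\neq\ell'$ take dyadic ranges $m(\ell)\asymp M$ and $m(\ell')\asymp M'$, and assume $M\leq M'$ by symmetry. We have $M\gg Y^{-1/2}$, so there are $O(\nm{T}^\epsilon)$ choices. Moreover $MM'\gg1$ by \eqref{eq:farey}. Fix $\ell$, and split the lines $\ell'$ dyadically according to the size $\rho_\nu$ of $U_\nu^{-1}+\delta_\nu(\ell,\ell')$. Lemma~\ref{lm:count}(a) gives
\[
\sum_{\ell'}k(\ell,\ell')\ll\sum_\rho\frac{1+M'^2\nm{\rho}}{\nm{\rho}}\ll\nm{T}^\epsilon(\nm{U}+M'^2).
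\]
There are $O(1+M^2)$ lines $\ell$. Up to $\nm{T}^\epsilon$, the contribution is therefore
\[
\frac{(1+M^2)(\nm{U}+M'^2)}{\nm{U}MM'}=\frac1{MM'}+\frac M{M'}+\frac{MM'}{\nm{U}}+\frac{M'}{\nm{U}M}
\ll1+\sqrt Y\left(\frac{\nm{D}}{\nm{U}}+\frac1{\nm{D}}\right),
\]
by \eqref{eq:range}. Since $\sqrt Y\nm{D}/\nm{U}\leq\Xi$, this proves \eqref{eq:average}.

\emph{Step 3: the support of $S(x)$.} Let $\Omega=\{x:S(x)\neq0\}\subset\mathcal{A}$. If $x\in\Omega$, then $x+\B(D)$ contains a point of $(u_0+\M_g)\cap\B(4X)$. Add to this point the elements of $\M_g\cap\B(D)$ on a line of least height. By Lemma~\ref{lm:count}(b), it follows that $x+\B(2D)$ contains $\gg\nm{D}\sqrt Y$ points of $(u_0+\M_g)\cap\B(5X)$. By Lemma~\ref{lm:count}(c), the latter set has $O(1+\nm{X}\sqrt Y+\nm{X}^2)=O(\nm{X}^2)$ elements. Integrating over $x$ gives $\vol(\Omega)\nm{D}\sqrt Y\ll\nm{D}^2\nm{X}^2$. Hence
\[
\vol(\Omega)\ll\nm{X}^2\min\big(1,\nm{D}/\sqrt Y\big).
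\]
Now apply the Cauchy--Schwarz inequality to \eqref{eq:localize}, and insert \eqref{eq:square} and \eqref{eq:average}:
\[
|S|^2\ll\frac{\vol(\Omega)}{\nm{D}^2}\int_{\mathcal{A}}\mathcal{R}(x)\,dx\ll\nm{T}^\epsilon\frac{\nm{X}^4}{\nm{D}^2}\,\Xi^2=\nm{X}^2\nm{T}^{\frac23+\epsilon}\,\Xi^2.\qedhere
\]
\end{proof}

\section{The bound in the bulk}\label{sec:bulk}

We now express $E$ through the sums of Proposition~\ref{pr:weyl}. We follow Tate's proof of the functional equation, with test functions that already carry the oscillation.

\begin{prop}\label{pr:bulk}
If $Y(g)\leq\nm{T}^{1/3}$, then $E(gb)\ll N^\epsilon\nm{T}^{\frac13+\epsilon}$.
\end{prop}
\begin{proof}
\emph{Step 1: the test functions.} Take
\[
\Psi_\nu(u)=\|u\|^{-d-2id\tau}\,W_\nu\big(\|u\|/\sqrt{T_\nu}\big),
\]
where $W_\nu\in C_c^\infty(0,\infty)$ is fixed with $\int_{F_\nu^\times}W_\nu(|t|)\,d^\times t=1$. Then $f_{\Psi_\nu}(1)=1$ at $s=iT_0$.

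For $|\Re(z)|<d$, the Euclidean Fourier transform of $\|u\|^{-d-z}$ on $\R^{2d}$ is $\mathcal{G}(z)\|w\|^{-d+z}$, where $\mathcal{G}(z)=\pi^z\Gamma(\frac{d-z}2)/\Gamma(\frac{d+z}2)$. Let $\tilde W_\nu$ be the Mellin transform of $W_\nu$. Mellin inversion gives
\[
\hat\Psi_\nu(w)=\|w\|^{-d+2id\tau}\,W_\nu^*\big(\|w\|/\sqrt{T_\nu}\big),\qquad
W_\nu^*(r)=\frac1{2\pi i}\int_{(0)}\tilde W_\nu(z)\,\mathcal{G}(z+2id\tau)\,(T_\nu r)^z\,dz.
\]
On a fixed line $\Re(z)=\sigma<d$, Stirling's formula gives $\mathcal{G}(z+2id\tau)T_\nu^z\ll(1+|z|)^{|\sigma|}$. Moving the contour to $\sigma=\frac12$ or $\sigma=-4$, we obtain
\begin{equation}\label{eq:Wstar}
\left(r\frac d{dr}\right)^jW_\nu^*(r)\ll_j\min(r^{\frac12},r^{-4}).
\end{equation}
Trivially $W_\nu$ satisfies the same bounds. Also $\hat\Psi_\nu(0)\ll T_\nu^{d/2}|\tilde W_\nu(d-2id\tau)|\ll1$.

\emph{Step 2: Poisson summation.} We may assume $|\det g|=1$. For $\Re(s)>\frac12$, unfolding gives
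\[
\sum_{\gamma\in B(F)\backslash G(F)}f_\Psi(\gamma g)=\mu_1(\det g)\int_{F^\times\backslash\A^\times}\Theta(t)\,\mu(t)\,d^\times t,\qquad
\Theta(t)=|t|\sum_{0\neq\xi\in F^2}\Psi(t\xi g).
\]
Write $t$ as an idele $t_1$ of norm one times the real scalar $\rho^{1/n_F}$, where $\rho=|t|$. Put $g_1=t_1g$, so that $Y(g_1)=Y(g)=:Y$. Let $b'\in G(\A_\fin)$ have components $\diag(\varpi^{a_1},\varpi^{a_2})$. The lattice $\M_{g_1b'}$ contains $\M_{g_1}$ with index $N$. By \eqref{eq:Psi},
\begin{equation}\label{eq:theta}
\Theta(t)=\rho\sum_{0\neq u\in\M_{g_1b'}}\alpha(u)\,\Psi_\infty(\rho^{1/n_F}u),
\end{equation}
where $\alpha$ is constant on the cosets of $\M_{g_1}$ and $|\alpha|\leq1/N$. We have $\Psi_\infty(0)=0$, so Poisson summation on each coset gives
\begin{equation}\label{eq:thetadual}
\Theta(t)=\rho^{-1}\sum_{w\in\M_{g_1^*}}\alpha^*(w)\,\hat\Psi_\infty(\rho^{-1/n_F}Jw).
\end{equation}
Here $\alpha^*$ is a linear combination of characters $e(u_0\cdot Jw)$, and the absolute values of its coefficients have sum $O(1)$.

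We use \eqref{eq:theta} for $\rho\geq1$ and \eqref{eq:thetadual} for $\rho<1$. The term $w=0$ is $\rho^{-1}$ times a bounded constant independent of $t$. Its integral vanishes unless $\chi$ is trivial, and is then a bounded multiple of $(2s-1)^{-1}$. The other integrals are entire in $s$. So by \eqref{eq:global}, at $s=iT_0$,
\begin{equation}\label{eq:tate}
L^{(\n)}(1,\mu)E(gb)\ll1+\int_1^\infty\sup_{t_1}\big(|\Theta_\rho|+|\Theta^*_\rho|\big)\frac{d\rho}\rho.
\end{equation}
Here $\Theta_\rho$ is the right side of \eqref{eq:theta}, and $\Theta^*_\rho=\rho\sum_{w\neq0}\alpha^*(w)\hat\Psi_\infty(\rho^{1/n_F}Jw)$.

\emph{Step 3: dyadic decomposition.} Insert a smooth dyadic partition of unity into the argument of each $W_\nu$ and $W_\nu^*$. The pieces are indexed by tuples $P$ of powers of $2$. Put
\[
X_\nu=P_\nu T_\nu^{\frac12}\rho^{-1/n_F},\qquad\text{so that}\qquad\nm{X}=\nm{P}\nm{T}^{\frac12}/\rho.
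\]
By \eqref{eq:Wstar}, the piece $P$ of $\Theta_\rho$ or $\Theta^*_\rho$ equals $\Sigma\cdot\prod_\nu\min(P_\nu^{1/2},P_\nu^{-4})$. The factor $\Sigma$ is a linear combination of normalized sums $S/\nm{X}$ of the shape in Proposition~\ref{pr:weyl}, for $g_1$ or $g_1^*$. The absolute values of the coefficients have sum $O(1)$. We claim that
\begin{equation}\label{eq:piece}
\Sigma\ll\nm{T}^{\frac13+\epsilon}(1+\nm{P}),\qquad\text{and}\qquad\Sigma=0\ \text{ unless }\ \rho\ll N\nm{T}\nm{P}.
\end{equation}

For $\nm{X}\geq\nm{T}^{1/3}$ the bound is Proposition~\ref{pr:weyl}. For smaller $\nm{X}$ we estimate trivially. The matrix $g_1b'$ has $|\det|=1/N$ and $m_0\geq N^{-1}Y^{-1/2}$. As $|\alpha|\leq1/N$, Lemma~\ref{lm:count}(c) gives $\Sigma\ll\sqrt Y+\nm{X}\ll\nm{T}^{1/3}$. The same lemma shows that $\Sigma=0$ unless $\nm{X}\gg N^{-1}Y^{-1/2}$. For $\Theta^*_\rho$ we argue in the same way with $g_1^*$, and $1$ in place of $N$. This proves \eqref{eq:piece}.

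The integral in \eqref{eq:tate} is therefore
\[
\ll\nm{T}^{\frac13+\epsilon}\sum_P(1+\nm{P})\log(2+N\nm{T}\nm{P})\prod_\nu\min(P_\nu^{\frac12},P_\nu^{-4})\ll N^\epsilon\nm{T}^{\frac13+2\epsilon}.
\]
Lemma~\ref{lm:Lvalue} completes the proof.
\end{proof}

\section{The proof of the main theorem}

The two ranges combine to a bound that holds on the whole group.

\begin{prop}\label{pr:everywhere}
For all $g\in G(\A)$ and $\jj\mid\n$ we have
\[
E(g)-E_B(g)\ll N^\epsilon\nm{T}^{\frac13+\epsilon}+H_\jj(g)^{-\frac12}.
\]
\end{prop}
\begin{proof}
Let $Y=Y(gb^{-1})$, and choose $\gamma\in G(F)$ with $H(\gamma gb^{-1})=Y$. Lemma~\ref{lm:size}, applied with the conductor of $\chi_1$, gives $|E_B(g)|\leq2H(gb^{-1})^{1/2}\leq2\sqrt Y$. If $Y\leq\nm{T}^{1/3}$, the claim now follows from Proposition~\ref{pr:bulk}.

If $Y>\nm{T}^{1/3}$, then Proposition~\ref{pr:cusp} gives
\[
E(g)=E(\gamma g)=E_B(\gamma g)+O\big(N^\epsilon\nm{T}^{\frac13+\epsilon}\big).
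\]
For $\gamma\in B(F)$ we have $E_B(\gamma g)=E_B(g)$, and we are done. Otherwise \eqref{eq:twocusps} and Lemma~\ref{lm:size} show that both constant terms are small:
\[
|E_B(g)|\leq2H(gb^{-1})^{\frac12}\leq2Y^{-\frac12}\leq2,\qquad
|E_B(\gamma g)|\leq2H_\jj(\gamma g)^{\frac12}\leq2H_\jj(g)^{-\frac12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $g=a(\theta)g_0n(x)a(y)$ with $g_0\in\mathcal{J}_\n$ and $n(x)a(y)\in\mathcal{F}_{\n_2}$, and take $\jj=\n_0$. If $n$ is even, then $g_{0,\p}a(\varpi^{-j})$ lies in $K_\p$ and has height $1$. If $n$ is odd, it lies in $K_0(1)\omega a(\varpi)$. Its determinant and its lower row then both have norm $q^{-1}$, so its height is $q$. By \eqref{eq:domain},
\[
H_{\n_0}(g)=|\theta|\,\No(\n_2)\,\nm{y}\gg1.
\]
The theorem follows from Proposition~\ref{pr:everywhere} and Lemma~\ref{lm:constant}.
\end{proof}

\end{document}
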